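\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rema}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\out}[1]{\operatorname{Out}(#1)}
\newcommand{\aut}[1]{\operatorname{Aut}(#1)}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cost}{\operatorname{cost}}

\title{Finitely presented groups whose automorphisms\\ have prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to multiplicative constants, all the possible growth types of a conjugacy class under an outer automorphism of a finitely generated group, and of a finitely presented group. We do the same for the growth of the automorphism itself, with examples in which all non-trivial conjugacy classes grow at the prescribed rate. In particular, finitely presented groups can have automorphisms of intermediate growth, and automorphisms with transcendental stretch factor.
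\end{abstract}

%
\section{Introduction}
%

\paragraph{Growth of outer automorphisms.}
Fix a word length $\abs{\,\cdot\,}$ on a finitely generated group $G$. If $c$ is the conjugacy class of $g$, then $\norm c=\norm g$ is the minimum of the word length over $c$. Given $\Phi\in\out G$, we are interested in the map $n\mapsto\norm{\Phi^n(c)}$. For non-negative maps, $f_1\prec f_2$ means that $f_1\leq Cf_2$ for some constant $C$. We call $f_1$ and $f_2$ \emph{equivalent}, and write $f_1\asymp f_2$, when $f_1\prec f_2\prec f_1$.

In free groups \cite{Lev}, and more generally in toral relatively hyperbolic groups \cite{CHHL}, the length $\norm{\Phi^n(c)}$ always behaves like $n^d\lambda^n$ as $n\to+\infty$. Coulon showed that arbitrary groups are far less rigid. His result involves \emph{length functions}: symmetric subadditive maps from a group to $\N$ which vanish exactly at the identity, and whose sublevel sets grow at most exponentially.

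\begin{theo}[Coulon \cite{Cou}]
\label{res: coulon}
Given computable length functions $L_1,\dots,L_k$ on $\Z$, one can find a finitely generated group $G$ and $\Phi\in\out G$ such that, for each non-trivial conjugacy class $c$, the map $n\mapsto\ln\norm{\Phi^n(c)}$ agrees with a linear combination of the $L_i$ up to multiplicative and additive constants. Every $L_i$ arises in this way.
\end{theo}

This statement only sees the order of magnitude of the logarithm, so it does not distinguish $2^{\sqrt n}$ from $3^{\sqrt n}$. Moreover its proof uses kernels in the Rips construction, and does not provide finitely presented groups. For these, the closest result we know is an example of Bridson \cite[Example~2.8]{Fio}. It realizes $L(n)$ for a computable length function $L$, and $n^dL(n)$ if $L$ is also non-decreasing on $\N$. All these maps are polynomially bounded. Fioravanti asks, among other things, the following about finitely presented groups \cite[Question~2.7, items (5)--(7)]{Fio}.
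\begin{enumerate}
\item[(a)] Must the stretch factor $\sup_c\limsup_n\norm{\Phi^n(c)}^{1/n}$ be an algebraic integer?
\item[(b)] Must the sequence $\norm{\Phi^n(c)}^{1/n}$ converge?
\item[(c)] Must a class that grows faster than every polynomial grow exponentially?
\end{enumerate}
He records the first two as open even for finitely generated groups.

\paragraph{Main results.}
We show that the only restrictions on growth are the elementary ones.

\begin{defi}
\label{def: admissible}
A map $f\colon\Z\to[1,\infty)$ is
\begin{itemize}
\item \emph{admissible} if there is $C$ such that $f(n\pm1)\leq Cf(n)$ for all $n$, and $\{n\in\Z : f(n)\leq r\}$ has at most $C^r$ elements for all $r\geq1$;
\item \emph{submultiplicative} if there is $C$ such that $f(n+k)\leq Cf(n)f(k)$ for all $n,k\in\Z$;
\item \emph{semi-computable} if it is equivalent to an integer-valued map $f'$ whose epigraph $\{(n,r)\in\Z\times\N : f'(n)\leq r\}$ is recursively enumerable.
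\end{itemize}
\end{defi}

These properties depend only on the equivalence class of $f$. No monotonicity or symmetry is assumed.

\begin{theo}
\label{res: one class}
Let $f\colon\Z\to[1,\infty)$ be unbounded. The following are equivalent.
\begin{enumerate}
\item There are a finitely generated (resp.\ finitely presented) group $G$, an element $\Phi\in\out G$ and a conjugacy class $c$ such that $\norm{\Phi^n(c)}\asymp f(n)$.
\item The map $f$ is admissible (resp.\ admissible and semi-computable).
\end{enumerate}
\end{theo}

Our main theorem prescribes the growth of all conjugacy classes at once.

\begin{theo}
\label{res: all classes}
Let $f$ be admissible and submultiplicative. There are an infinite finitely generated group $G$ and $\phi\in\aut G$ such that, for every $g\in G\setminus\{1\}$,
\[
\norm{\phi^n(g)}\asymp\abs{\phi^n(g)}\asymp f(n)\qquad(n\in\Z).
\]
If $f$ is semi-computable, then $G$ can be chosen finitely presented.
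\end{theo}

This strengthens Theorem~\ref{res: coulon} in three ways. The error on the logarithm becomes bounded, computable length functions give finitely presented groups, and finitely generated groups require no computability at all.

\begin{coro}
\label{res: length functions}
Let $L_1,\dots,L_k$ be length functions on $\Z$. There are a finitely generated group $G$ and $\Phi\in\out G$ such that every non-trivial conjugacy class $c$ satisfies
\[
\ln\norm{\Phi^n(c)}=\max_{i\in J}L_i(n)+O(1)
\]
for some non-empty $J\subset\{1,\dots,k\}$, and every such $J$ occurs. If the $L_i$ are computable, then $G$ can be chosen finitely presented.
\end{coro}

The hypotheses of Theorem~\ref{res: all classes} are also necessary, provided $f$ is unbounded. To see this, fix a finite generating set $S$ of $G$. Let $\abs\phi=\max_{s\in S}\abs{\phi(s)}$ for $\phi\in\aut G$, and let $\abs\Phi$ be the minimum of $\abs\phi$ over the representatives of $\Phi\in\out G$.

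\begin{coro}
\label{res: top}
An unbounded map $f\colon\Z\to[1,\infty)$ is equivalent to $n\mapsto\abs{\Phi^n}$ for some outer automorphism $\Phi$ of a finitely generated (resp.\ finitely presented) group if and only if it is admissible and submultiplicative (resp.\ and also semi-computable). The same holds for automorphisms.
\end{coro}

\begin{rema}
Questions (a), (b) and (c) all have negative answers. For (a) and (c), apply Theorem~\ref{res: all classes} to $\pi^{\abs n}$ and to $\exp\sqrt{\abs n}$. For (b), apply Theorem~\ref{res: one class} to $\exp\bigl(\abs n(2+\sin\ln(1+\abs n))\bigr)$. The map $\max\{2^n,1+\abs n\}$ gives a finitely presented group in which every non-trivial class grows exponentially under $\Phi$ and linearly under $\Phi^{-1}$. On the other hand, the groups of \cite{Cou} can be made linear, or to have Property (T). We make no such claim about ours.
\end{rema}

\paragraph{Strategy.}
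All our automorphisms come from the multiplication by a unit $\lambda$ in a real quadratic ring $R$. There are four steps.
\begin{enumerate}
\item We encode $f$ in a length function $L$ on $R$ with $L(\lambda^n)\asymp f(n)$ (Section~\ref{sec: ring}).
\item As in \cite{Cou} and in Bridson's example, we use Ol'shanski\u\i's theorem to realize $L$ as a word length. We need to do so on a \emph{central} subgroup, which we achieve with a polygon of groups (Section~\ref{sec: central}).
\item The multiplication by $\lambda$ has no reason to extend to the resulting group. We map this group to another one to which it does extend, built from a Bestvina--Brady kernel with coefficients in $R$ (Section~\ref{sec: extension}). This is enough for Theorem~\ref{res: one class}.
\item At this stage some classes grow too fast and others are fixed. We slow down the former by conjugating copies of $R$ into the distorted centre. We remove the latter by working with the coset $1+(\lambda-1)R$, which is invariant under $\lambda$ and does not contain $0$ (Section~\ref{sec: all}).
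\end{enumerate}

%
\section{Encoding a growth type in a quadratic ring}
%
\label{sec: ring}

\begin{nota}
We write $\abs{\,\cdot\,}_K$ for the word length of a finitely generated group $K$. Until Section~\ref{sec: applications}, $f$ is an admissible map with integer values, and $C\geq2$ is an integer as in the definition of admissibility. By the \emph{effective case} we mean the case where the epigraph of $f$ is recursively enumerable.
\end{nota}

Let $m=4C^2$ and let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=m$. Then $\lambda$ is irrational and $\lambda\geq C$. We set
\[
R=\Z[\lambda^{\pm1}]=\Z\oplus\Z\lambda\qquad\text{and}\qquad I=(\lambda-1)R.
\]
Note that $\lambda^n-1\in I$ for every $n\in\Z$. Since $R/I\cong\Z/(m-2)\Z$, we have $1\notin I$.

A \emph{weight} is a map $w\colon\Z\to(0,\infty)$ such that $w(n\pm1)\leq Cw(n)$. For $u\in R$ we let
\[
\nu_w(u)=\inf\Bigl\{\sum_k\abs{d_k}\,w(k)\ :\ u=\sum_kd_k\lambda^k\Bigr\},
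\]
where the $d_k$ are integers, almost all zero. The map $\nu_w$ is symmetric and subadditive, and $\nu_w(\lambda^{\pm1}u)\leq C\nu_w(u)$. Hence the multiplication by any fixed element of $R$ is Lipschitz for $\nu_w$.

\begin{lemm}
\label{res: orbit}
For every $u\in R\setminus\{0\}$, we have $\nu_w(\lambda^nu)\asymp w(n)$. In particular $\nu_w(u)>0$.
\end{lemm}

\begin{proof}
The upper bound follows from $\nu_w(\lambda^n)\leq w(n)$. For the lower bound we may assume that $u\notin\Z$, replacing $u$ by $\lambda u$ if necessary. We use the classical property of Pisot numbers: as $\lambda^k+\lambda^{-k}$ is an integer, the distance from $\lambda^k$ to $\Z$ is at most $\lambda^{-\abs k}\leq C^{-\abs k}$. Thus, if $\lambda^nu=\sum d_k\lambda^k$, then
\[
0<\operatorname{dist}(u,\Z)\leq\sum_k\abs{d_k}\,C^{-\abs{k-n}}\leq\frac1{w(n)}\sum_k\abs{d_k}\,w(k).\qedhere
\]
\end{proof}

The map $f$ is a weight. From now on we write $L=\nu_f$.

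\begin{lemm}
\label{res: L}
The map $L$ is a length function on the additive group $R$, and $L(u)\prec\abs u_R^{1/2}$. In the effective case its epigraph is recursively enumerable.
\end{lemm}

\begin{proof}
An element $u$ with $L(u)\leq r$ is a sum of terms $\pm\lambda^{k_1},\dots,\pm\lambda^{k_j}$, where the positive integers $r_i=f(k_i)$ add up to at most $r$. There are $2^r$ possible sequences $(r_i)$, and each accounts for at most $\prod_i2C^{r_i}\leq(2C)^r$ elements. Hence $L$ is a length function.

From $mu=\lambda u+\lambda^{-1}u$ we get $L(m^j)\leq(2C)^jL(1)=m^{j/2}L(1)$. Expanding the two coordinates of $u$ in base $m$ gives $L(u)\prec\abs u_R^{1/2}$. For the last assertion, enumerate all finite sums $\sum d_k\lambda^k$ together with all upper bounds for the corresponding $f(k)$.
\end{proof}

The next lemma compares cycles with coefficients in $R$ to integral ones. Chains always have finite support, and $\abs{\,\cdot\,}_1$ is the $\ell^1$-norm.

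\begin{lemm}
\label{res: cycles}
Let $w$ be a weight, and let $\zeta$ be a $1$-cycle with coefficients in $R$ in an oriented graph. There are integral cycles $\zeta_k$, almost all zero, such that
\[
\zeta=\sum_k\lambda^k\zeta_k\qquad\text{and}\qquad\sum_kw(k)\abs{\zeta_k}_1\leq4\sum_e\nu_w(\zeta(e)).
\]
\end{lemm}

\begin{proof}
Expanding each coefficient, write $\zeta=\sum\lambda^kd_k$, where the $d_k$ are integral chains and
\[
W:=\sum_kw(k)\abs{d_k}_1\leq\frac32\sum_e\nu_w(\zeta(e)).
\]
The Laurent polynomial $\sum X^k\partial d_k$ has coefficients in the free abelian group of integral $0$-boundaries, and vanishes at $\lambda$. It is therefore divisible by $m-X-X^{-1}$. This gives integral boundaries $b_k$, almost all zero, with $\partial d_k=mb_k-b_{k-1}-b_{k+1}$.

Let $\eta_k$ be an integral chain of minimal norm with boundary $b_k$. The incidence matrix of a graph is totally unimodular, so $\eta_k$ also has minimal norm among \emph{real} chains with boundary $b_k$ (integrality of minimum cost flows, see \cite[Chapter~19]{Sch}). One such chain is $(d_k+\eta_{k-1}+\eta_{k+1})/m$. Consequently
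\[
m\abs{\eta_k}_1\leq\abs{d_k}_1+\abs{\eta_{k-1}}_1+\abs{\eta_{k+1}}_1.
\]
Multiplying by $w(k)$ and summing, we get $(m-2C)\sum w(k)\abs{\eta_k}_1\leq W$. The chains $\zeta_k=d_k-m\eta_k+\eta_{k-1}+\eta_{k+1}$ are cycles. They satisfy $\sum\lambda^k\zeta_k=\zeta$ and
\[
\sum_kw(k)\abs{\zeta_k}_1\leq\Bigl(1+\frac{m+2C}{m-2C}\Bigr)W\leq\frac83W.\qedhere
\]
\end{proof}

%
\section{Distorting a central subgroup}
%
\label{sec: central}

We rely on the following result of Ol'shanski\u\i\ \cite{Ol97,Ol99}. The formulation with epigraphs is due to Sapir.

\begin{theo}[{\cite[Theorems~8 and~12]{OS}}]
\label{res: olshanskii}
Let $A$ be a finitely generated group with solvable word problem and $L$ a length function on $A$. Then $A$ embeds in a finitely generated group $K$ so that $\abs a_K\asymp L(a)$. If the epigraph of $L$ is recursively enumerable, then $K$ can be chosen finitely presented.
\end{theo}

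This section is devoted to a central version of it.

\begin{prop}
\label{res: central}
Let $A$ be a finitely generated abelian group and $L$ a length function on $A$ with $L(a)\prec\abs a_A^{1/2}$. Then $A$ embeds in the centre of a finitely generated group $\Lambda$ so that $\abs a_\Lambda\asymp L(a)$. If the epigraph of $L$ is recursively enumerable, then $\Lambda$ can be chosen finitely presented.
\end{prop}

\begin{proof}
Let $K$ be given by Theorem~\ref{res: olshanskii}. Endow $V=K\times K\times A$ with the sum of the three word lengths. Define embeddings $\alpha,\beta\colon A\to V$ by $\alpha(a)=(a,1,a)$ and $\beta(a)=(1,a,a)$. Their images intersect trivially. Writing $A$ additively, we have
\begin{equation}
\label{eqn: V}
\abs{\alpha(a)}_V=\abs{\beta(a)}_V=\abs a_K+\abs a_A,\qquad
\abs{\alpha(a)^{-1}\beta(b)}_V=\abs a_K+\abs b_K+\abs{b-a}_A.
\end{equation}
Take copies $(V_i,\alpha_i,\beta_i)$ of $(V,\alpha,\beta)$ indexed by $i\in\Z/9\Z$, and a copy $Z=\iota(A)$ of $A$. Set $\iota_0=\iota$, and $\iota_i(a)=1$ for $i\neq0$. Let $\Lambda$ be the quotient of $Z\times(V_0*\dots*V_8)$ by the relations
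\begin{equation}
\label{eqn: polygon}
\beta_i(a)=\alpha_{i+1}(a)\,\iota_i(a)\qquad(i\in\Z/9\Z,\ a\in A).
\end{equation}
It suffices to impose them on generators of $A$, so $\Lambda$ is finitely presented whenever $K$ is. The relations give $\prod_{i=1}^9\alpha_i(a)^{-1}\beta_i(a)=\iota(a)$. Thus $\Lambda$ is generated by the generators of the $V_i$, and for this generating set $\abs{\iota(a)}_\Lambda\leq18\abs a_K\prec L(a)$.

The group $\Lambda$ is the direct limit of a $9$-gon of groups with face group $Z$, edge groups $E_i=\beta_i(A)Z=\alpha_{i+1}(A)Z$ and vertex groups $V_i\times Z$. In $V_i\times Z$ we have $E_{i-1}\cap E_i=Z$, so the vertex links have girth at least $4$. Metrized as a right-angled hyperbolic polygon, this complex of groups is non-positively curved. By \cite[Theorem~II.12.28]{BH}, the vertex groups embed in $\Lambda$, and the development $X$ is simply connected. In particular $\iota$ is injective.

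The vertices, edges and faces of $X$ are the left cosets of the groups $V_iZ$, $E_i$ and $Z$. Two distinct faces never share two consecutive edges. Hence $X$ is a $C(6)$ complex whose pieces are single edges. By Greendlinger's lemma \cite[Theorem~9.4]{MW}, a closed edge path of positive length in $X$, read cyclically, either backtracks or runs along six consecutive edges of a face.

A \emph{circuit} of size $r\geq1$ is a cyclic sequence of letters $g_j\in V_{i_j}$, $j\in\Z/r\Z$, whose product is $\iota(a)$ for some $a\in A$. If $r\geq2$ we also require that $i_{j+1}=i_j\pm1$ for all $j$. We call $a$ the \emph{value} and $\sum\abs{g_j}_V$ the \emph{length} of the circuit. A circuit of size $1$ has value $0$, because $V_i\cap Z=\{1\}$.

\begin{lemm}
\label{res: shortening}
Given a circuit of size $r\geq2$, length $\ell$ and value $a$, there is a circuit of smaller size, with length $\ell'$ and value $a'$, such that $a-a'=b+d$, where $\abs b_K\leq\ell-\ell'$ and $\abs d_A\leq\ell$.
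\end{lemm}

\begin{proof}
The circuit defines a closed path in $X$. Its $j$-th vertex is $g_1\cdots g_jV_{i_j}Z$, and the edge to the next vertex is the coset through $g_1\cdots g_j$ of the edge group lying between $i_j$ and $i_{j+1}$.

Suppose that the path backtracks at its $j$-th vertex. Then $i_{j-1}=i_{j+1}$ and $g_j$ lies in the corresponding edge group, so it has the form $\alpha_{i_j}(d)$ or $\beta_{i_j}(d)$. Replace it by $\beta_{i_j-1}(d)$ or $\alpha_{i_j+1}(d)$ respectively, and multiply it with its neighbours. The size decreases. By \eqref{eqn: V} the length does not increase, and $\abs d_A\leq\ell$. By \eqref{eqn: polygon} the value changes by $0$ or $\pm d$. The conclusion holds with $b=0$.

Otherwise the path runs along six edges of a face $pZ$. Inverting and renumbering the circuit if necessary, we may assume that the seven vertices involved correspond to letters $g_j\in V_{i+j}$ with $0\leq j\leq6$. For $0\leq j\leq5$, the partial product ending with $g_j$ lies in $pE_{i+j}$, hence in $p\,\beta_{i+j}(b_j)Z$ for some $b_j\in A$. It follows that
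\[
g_j=\alpha_{i+j}(b_{j-1})^{-1}\beta_{i+j}(b_j)\qquad(1\leq j\leq5).
\]
Indeed both sides lie in $V_{i+j}$ and agree modulo $Z$. Choose $b\in\{b_1,\dots,b_4\}$ with $\abs b_K$ minimal. We go around the polygon the other way, and replace $g_0,\dots,g_6$ by the four letters
\[
g_0\beta_i(b_0)^{-1}\alpha_i(b),\quad
\beta_{i-1}(b)^{-1}\alpha_{i-1}(b),\quad
\beta_{i-2}(b)^{-1}\alpha_{i-2}(b),\quad
\beta_{i-3}(b)^{-1}\alpha_{i-3}(b_5)g_6.
\]
By \eqref{eqn: polygon}, the old product is the new one multiplied by $\prod_{j=0}^5\iota_{i+j}(b_j)\prod_{j=1}^3\iota_{i-j}(b)$. Exactly one of these nine indices is $0$. So we obtain a circuit, and $a-a'$ is one of $b_0,\dots,b_5$.

Put $\Delta=\sum_{j=1}^5\abs{b_j-b_{j-1}}_A$ and $T=\abs{g_0}_V+\abs{g_6}_V+\abs{b_0}_K+\abs{b_5}_K$. By \eqref{eqn: V} the old letters have total length
\[
T+2\sum_{j=1}^4\abs{b_j}_K+\Delta\geq T+8\abs b_K+\Delta.
\]
The new ones have total length at most
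\[
T+6\abs b_K+\abs{b-b_0}_A+\abs{b_5-b}_A\leq T+6\abs b_K+\Delta.
\]
Hence $\abs b_K\leq\ell-\ell'$. Finally $d=a-a'-b$ satisfies $\abs d_A\leq\Delta\leq\ell$.
\end{proof}

Let $a\neq0$ and $n=\abs{\iota(a)}_\Lambda$. Inserting trivial letters in a geodesic word, we get a circuit of value $a$, length at most $n$ and size at most $4n$. Apply Lemma~\ref{res: shortening} until the size is $1$. Summing over the steps, we find $a=b+d$ with $\abs b_K\leq n$ and $\abs d_A\leq4n^2$. Therefore $L(a)\leq L(b)+L(d)\prec n$.
\end{proof}

%
\section{Extending the multiplication by $\lambda$}
%
\label{sec: extension}

By Lemma~\ref{res: L}, Proposition~\ref{res: central} applies to the restriction of $L=\nu_f$ to $I$. We fix a group $\Lambda$ containing $I$ in its centre, with $\abs a_\Lambda\asymp L(a)$ on $I$. We let $\Gamma=\Lambda/I$ and write $g\mapsto\bar g$ for the projection. Both groups are finitely generated, and finitely presented in the effective case. Our aim is the next statement.

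\begin{prop}
\label{res: H}
There are a finitely generated group $H$, a central embedding $z\colon R\to H$ and $\phi\in\aut H$ such that $\phi(z(u))=z(\lambda u)$ for $u\in R$, and $\abs{z(a)}_H\asymp L(a)$ for $a\in I$. In the effective case $H$ is finitely presented.
\end{prop}

\paragraph{A graph product.}
Consider a Cayley graph of $\Gamma$ for a finite generating set or, in the effective case, the Cayley complex of a finite presentation. The group $\Gamma$ permutes its cells freely. Let $Y$ be the simplicial graph whose vertices are these cells, with an oriented edge from $y$ to $y'$ when $y$ lies in the boundary of $y'$. It is connected and $\Gamma$-cocompact. Let $o$ be the vertex given by the identity of $\Gamma$. We record three properties.
\begin{enumerate}
\item[(Y1)] No element $\gamma\neq1$ sends a vertex of $Y$ to itself or to an adjacent vertex.
\item[(Y2)] There is a finite set $\mathcal E$ of representatives for the orbits of edges, all of whose endpoints are equal or adjacent to $o$.
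\item[(Y3)] In the effective case, $Y$ has finitely many orbits of triangles, and filling them yields a simply connected complex.
\end{enumerate}
The first holds because adjacent cells have different dimensions, and the second because the closure of every cell contains a translate of $o$. For the third, every edge loop of $Y$ lifts to the barycentric subdivision of the Cayley complex, where it is null-homotopic.

Given an abelian group $M$, let $P(M)$ be the graph product of copies of $M$ over $Y$. It is generated by one copy $\{y(u):u\in M\}$ of $M$ for each vertex $y$, and adjacent copies commute. An element $y(u)$ with $u\neq0$ is a \emph{syllable at $y$}. A word in the syllables is \emph{reduced} unless it contains two syllables at the same vertex $y$ separated only by syllables at vertices adjacent to $y$. Every word can be made reduced by swapping consecutive syllables at adjacent vertices and merging consecutive syllables at the same vertex. Two reduced words for the same element differ by swaps \cite{Gre}. In particular $P(I)$ is a subgroup of $P(R)$.

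The group $\Gamma$ acts on $P(M)$, and we write this action as $q\mapsto{}^\gamma q$. The \emph{height} is the homomorphism $h\colon P(M)\to M$ sending each $y(u)$ to $u$. Its kernel is denoted by $P_0(M)$. For $M=\Z$ this is a Bestvina--Brady group \cite{BB}, and $P_0(\Z)\rtimes\Gamma$ is among the groups studied by Leary \cite{Lea}. The next lemma adapts the presentation of Dicks and Leary \cite{DL}.

\begin{lemm}
\label{res: DL}
Let $M$ be a finitely generated abelian group. Then $P_0(M)$ is generated by the elements $y(u)y'(-u)$, where $y$ and $y'$ are adjacent. The group $P_0(M)\rtimes\Gamma$ is finitely generated, and finitely presented in the effective case.
\end{lemm}

\begin{proof}
An element $y_1(u_1)\cdots y_k(u_k)$ of height zero is the product of the $y_j(s_j)y_{j+1}(-s_j)$ for $j<k$, where $s_j=u_1+\dots+u_j$. Each factor is a telescoping product along a path in $Y$. This proves the assertions about generation.

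Assume that we are in the effective case. Let $\hat P$ be generated by one copy $p_{yy'}(M)$ of $M$ for each ordered pair of adjacent vertices, subject to the following relations. First, $p_{y'y}(u)=p_{yy'}(-u)$. Second, for each triangle $y,y',y''$, the copies of $M$ carried by its sides commute and $p_{yy'}(u)p_{y'y''}(u)=p_{yy''}(u)$. Thanks to the commutation, these relations need only be imposed on generators of $M$. So $\hat P$ has a presentation with finitely many $\Gamma$-orbits of generators and relations, and $\Gamma$ acts freely on the generators. Hence $\hat P\rtimes\Gamma$ is finitely presented. It remains to see that the epimorphism $\hat P\to P_0(M)$ sending $p_{yy'}(u)$ to $y(u)y'(-u)$ is injective.

For arbitrary vertices $y,y'$, define $p_{yy'}(u)$ as the product along an edge path from $y$ to $y'$. By (Y3) it does not depend on the path. For $(g,s)\in\hat P\times M$ put
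\[
(g,s)\cdot y(u)=\bigl(g\,p_{oy}(s)\,p_{yo}(s+u),\ s+u\bigr).
\]
This is a right action of each $y(M)$. If $y$ and $y'$ are adjacent, then $y'(u')y(u)$ multiplies the first coordinate by
\[
p_{oy'}(s)\,p_{y'y}(s+u')\,p_{yo}(s+u+u')=p_{oy}(s)\,p_{yy'}(s+u)\,p_{y'o}(s+u+u'),
\]
and so does $y(u)y'(u')$. We thus get an action of $P(M)$. Since $(g,0)\cdot y(u)y'(-u)=(g\,p_{yy'}(u),0)$, the image of any $g\in\hat P$ sends $(1,0)$ to $(g,0)$. Injectivity follows.
\end{proof}

\paragraph{A central extension.}
Choose a free $\Lambda$-set whose quotient by $I$ is the $\Gamma$-set of vertices of $Y$. For each $e\in\mathcal E$, join a lift of its origin to a lift of its terminus, and translate these edges by $\Lambda$. This gives a graph $\tilde Y$, possibly disconnected, on which $\Lambda$ acts freely and cocompactly, with $\tilde Y/I=Y$. We identify each vertex of $Y$ with one of its lifts.

Let $Q=P(R)\times z(R)$, where $z(R)$ is a copy of $R$, and extend $h$ by zero on $z(R)$. We extend the notation $y(u)$ to all vertices of $\tilde Y$ by the rule
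\[
(ay)(u)=y(u)\,z(au)\qquad(a\in I,\ u\in R).
\]
Here $ay$ refers to the action of $I\leq\Lambda$, and $au$ is the product in $R$. As $I$ is central, $\Lambda$ acts on $Q$ by fixing $z(R)$ and sending $y(u)$ to $(gy)(u)$. An element $a\in I$ acts by $q\mapsto q\,z(a\,h(q))$. Hence the action on $P_0(R)\times z(R)$ factors through $\Gamma$, and we set
\[
H=\bigl(P_0(R)\times z(R)\bigr)\rtimes\Gamma.
\]
The projection $\pr\colon H\to P_0(R)\rtimes\Gamma$ has central kernel $z(R)\cong\Z^2$. By Lemma~\ref{res: DL}, $H$ is finitely generated, and finitely presented in the effective case.

The automorphism of $Q$ given by $y(u)\mapsto y(\lambda u)$ and $z(u)\mapsto z(\lambda u)$ commutes with $\Lambda$. It induces an automorphism $\phi$ of $H$ which is the identity on $\Gamma$. We also have a homomorphism
\[
\rho\colon\Lambda\to H,\qquad\rho(g)=o(1)\,(go)(-1)\,\bar g,
\]
which satisfies $\rho(a)=z(-a)$ for $a\in I$.

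Given an edge $e$ of $Y$, lift it to an edge from $y$ to $y'$ in $\tilde Y$ and put $x_e(u)=y(u)y'(-u)$. This does not depend on the lift. The map $x_e\colon R\to H$ is an injective homomorphism, and $\gamma x_e(u)\gamma^{-1}=x_{\gamma e}(u)$. The component of $x_e(u)$ in $z(R)$ is $z(\omega(e)u)$, for some $\omega(e)\in I$ independent of $u$. We extend $\omega$ to an $R$-linear form on $1$-chains.

\begin{lemm}
\label{res: holonomy}
\begin{enumerate}
\item There is $\kappa>0$ such that $L(\omega(\zeta))\leq\kappa\abs\zeta_1$ for every integral cycle $\zeta$ in $Y$.
\item Suppose that $z(u)$ is a product, in some order, of elements of $\Gamma$, elements $x_{e_j}(u_j)$ and elements $z(v_k)$. Then there are edges $e_j'$ such that $\zeta=\sum u_je_j'$ is a cycle and $u=\omega(\zeta)+\sum v_k$.
\end{enumerate}
\end{lemm}

\begin{proof}
An integral cycle $\zeta$ is a sum of closed edge paths of total length $\abs\zeta_1$. So for the first point we may assume that $\zeta$ is a closed path of length $n=\abs\zeta_1$. It lifts to a path in $\tilde Y$ from some vertex $y$ to $ay$, with $a\in I$. The product of the $x_e(\pm1)$ along the path is $y(1)\,(ay)(-1)=z(-a)$. Hence $\omega(\zeta)=-a$. Since $\Lambda$ acts freely and cocompactly on $\tilde Y$, some conjugate of $a$ has length $\prec n$ in $\Lambda$. But $a$ is central, so $L(a)\prec\abs a_\Lambda\prec n$.

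For the second point, move all the letters from $\Gamma$ to the right, where they cancel. This replaces each $e_j$ by a translate $e_j'$. Projecting to the abelianization of $P(R)$ gives $\partial\zeta=0$, and projecting to $z(R)$ gives the formula for $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res: H}]
Only the length estimate is left. The homomorphism $\rho$ gives $\abs{z(a)}_H\prec\abs a_\Lambda\prec L(a)$. Conversely, $H$ is generated by generators of $\Gamma$, by $z(1)$ and $z(\lambda)$, and by $x_e(1)$ and $x_e(\lambda)$ for $e\in\mathcal E$. If $z(a)$ has length $n$, then Lemma~\ref{res: holonomy}(2) yields $a=\omega(\zeta_0)+\lambda\omega(\zeta_1)+v$, where $\zeta_0,\zeta_1$ are integral cycles and $\abs{\zeta_0}_1+\abs{\zeta_1}_1+\abs v_R\leq n$. By Lemma~\ref{res: holonomy}(1), $L(a)\prec n$.
\end{proof}

%
\section{Controlling every conjugacy class}
%
\label{sec: all}

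We keep the previous notation, and assume in addition that $f(n+k)\leq f(n)f(k)$ for all $n,k\in\Z$. Lower bounds will come from a second weight:
\[
w(n)=\frac1{f(-n)},\qquad\nu=\nu_w.
\]
Submultiplicativity gives $w(k+j)\leq w(k)f(j)$, whence $\nu(\lambda^ku)\leq w(k)L(u)$ for all $u\in R$. Fix an integer $N\geq\max\{3,4\kappa\}$. By Lemmas~\ref{res: cycles} and~\ref{res: holonomy}(1), every cycle $\zeta$ in $Y$ with coefficients in $R$ satisfies
\begin{equation}
\label{eqn: omega}
\nu(\omega(\zeta))\leq\sum_kw(k)L(\omega(\zeta_k))\leq N\sum_e\nu(\zeta(e)).
\end{equation}

\paragraph{A subgroup of $H$.}
The subgroup $Q_I=P_0(I)\times z(I)$ of $Q$ is $\Lambda$-invariant. It is generated by $z(I)$ and all the $x_e(I)$. Let $\theta$ be the conjugation by $o(1)$ in $Q$. For $g\in\Lambda$ and $q\in Q_I$ we have
\begin{equation}
\label{eqn: theta}
\rho(g)\,\theta(q)\,\rho(g)^{-1}=\theta({}^gq).
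\end{equation}
Thus $B=\theta(Q_I)\rho(\Lambda)$ is a subgroup of $H$.

\begin{lemm}
\label{res: B}
The group $B$ is generated by $\rho(\Lambda)$ and the $x_e(I)$ for $e\in\mathcal E$, and $\phi(B)=B$. In the effective case $B$ is finitely presented.
\end{lemm}

\begin{proof}
By (Y2), $\theta$ fixes $x_e(I)$ pointwise for $e\in\mathcal E$. The first assertion follows from \eqref{eqn: theta} and $z(I)=\rho(I)$. For $n\in\Z$ put $u_n=\lambda^n-1\in I$. Then
\begin{equation}
\label{eqn: phi rho}
\phi^n(\rho(g))=o(\lambda^n)\,(go)(-\lambda^n)\,\bar g=\theta\bigl(o(u_n)\,(go)(-u_n)\bigr)\,\rho(g).
\end{equation}
Hence $\phi^n(B)\subset B$ for every $n\in\Z$. Finally, $\pr(B)$ is the conjugate of $P_0(I)\rtimes\Gamma$ by $o(1)$ inside $P(R)\rtimes\Gamma$, and $B\cap\ker\pr$ is a subgroup of $\Z^2$. We conclude by Lemma~\ref{res: DL}.
\end{proof}

We give cost $0$ to the elements of $\Gamma$, cost $N\nu(u)$ to each $x_e(u)$ and cost $\nu(u)$ to $z(u)$, for $u\in R$. For $g\in H$, let $\abs g_\nu$ be the infimum of the total cost of a word in these elements representing $g$. Let $\norm g_\nu$ be the infimum of $\abs{\,\cdot\,}_\nu$ over the conjugates of $g$ in $H$.

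For $q\in P(R)$ and $\gamma\in\Gamma$, let $\mu(q\gamma)$ be the sum of $\nu(u)$ over the syllables $y(u)$ of a reduced word for $q$. Reducing a word does not increase this sum. Hence $\mu$ is symmetric and subadditive on $P(R)\rtimes\Gamma$, and
\begin{equation}
\label{eqn: mu}
N\mu(\pr g)\leq2\abs g_\nu\qquad(g\in H).
\end{equation}
Let also $\mu_{\rm ab}(q)$ be the sum of $\nu$ over the coordinates of $q$ in the abelianization $\bigoplus_yR$ of $P(R)$. On the conjugacy class of $q$ in $P(R)\rtimes\Gamma$ we have $\mu\geq\mu_{\rm ab}(q)$.

\begin{lemm}
\label{res: exact}
For all $u\in R$, we have $\abs{z(u)}_\nu=\norm{z(u)}_\nu=\nu(u)$ and $\abs{x_e(u)}_\nu=\norm{x_e(u)}_\nu=N\nu(u)$.
\end{lemm}

\begin{proof}
The upper bounds hold by definition. For the central element $z(u)$, the lower bound follows from Lemma~\ref{res: holonomy}(2) and \eqref{eqn: omega}. For $x_e(u)$ it follows from \eqref{eqn: mu}, since $\mu_{\rm ab}(\pr x_e(u))=2\nu(u)$.
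\end{proof}

\begin{prop}
\label{res: positive B}
Every $b\in B\setminus\{1\}$ satisfies $\norm b_\nu>0$.
\end{prop}

\begin{proof}
By Lemmas~\ref{res: exact} and~\ref{res: orbit} we may assume that $\pr b\neq1$. By \eqref{eqn: mu} it suffices to bound $\mu$ away from zero on the conjugates of $\pr b$ by $P_0(R)\rtimes\Gamma$. Among the conjugates $q\gamma$ of $\pr b$ by $P(R)$, choose one for which a reduced word for $q$ has the fewest syllables. Call a syllable of a reduced word \emph{initial} (resp.\ \emph{terminal}) if all earlier (resp.\ later) syllables lie at vertices adjacent to its own.

\emph{Case 1: $q\neq1$.}
We have $(q\gamma)^k=W_k\gamma^k$, where $W_k$ is the concatenation of the blocks $q,{}^\gamma q,\dots,{}^{\gamma^{k-1}}q$. Suppose first that every $W_k$ is reduced. For any conjugate $g'=g(q\gamma)g^{-1}$ we get $k\mu(q)\leq k\mu(g')+2\mu(g)$ for all $k$. Hence $\mu(g')\geq\mu(q)>0$.

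Suppose now that some $W_k$ contains syllables $s$ and $s'$, in this order, at the same vertex $y$, and separated only by syllables at vertices adjacent to $y$. They lie in different blocks. After a translation, $s$ is a terminal syllable of the first block. Its copy ${}^\gamma s$ in the second block lies at $\gamma y$, which is not adjacent to $y$. So $s'$ lies in the second block, and is initial there.

If $s'$ is not this copy, write $q=q_1s$. Conjugating $q\gamma$ by ${}^{\gamma^{-1}}s$ gives $({}^{\gamma^{-1}}s)\,q_1\gamma$. Here the first syllable merges with the initial syllable ${}^{\gamma^{-1}}s'$ of $q_1$, which contradicts minimality. So $s'$ is the copy of $s$. Then $\gamma y=y$, whence $\gamma=1$. Being both initial and terminal, $s$ is the only syllable of $q$ at $y$. Therefore $\mu_{\rm ab}(q)>0$, which is the required bound.

\emph{Case 2: $q=1$.}
Then $\pr b=p\gamma p^{-1}$ with $p\in P(R)$ and $\gamma\neq1$. We use the following observation, valid for any coefficient group: if $p'$ is a reduced word and $\gamma'\neq1$, then the word $p'\cdot{}^{\gamma'}(p')^{-1}$ is reduced. Otherwise $p'$ would have terminal syllables at two vertices $y$ and $\gamma'y$. These vertices would be equal or adjacent, contrary to (Y1).

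Any conjugate of $\pr b$ by $P_0(R)\rtimes\Gamma$ has the form $p'\gamma'(p')^{-1}$ with $\gamma'\neq1$ and $h(p')=h(p)$. By the observation,
\[
\mu\bigl(p'\gamma'(p')^{-1}\bigr)=2\mu(p')\geq2\nu(h(p)).
\]
It remains to check that $h(p)\neq0$. Since $b\in B$, the image of $\pr b$ in $P(R/I)\rtimes\Gamma$ is $o(1)\gamma o(-1)$. So the image of $o(-1)p$ commutes with $\gamma$, and is trivial by the observation. Thus $h(p)\in1+I$, and this coset does not contain $0$.
\end{proof}

\paragraph{The group $G$.}
Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $R^N$ and $\epsilon_0=\epsilon_1+\dots+\epsilon_N$. We extend $\nu$ and $L$ to $R^N$ by summing over the coordinates. For $e\in\mathcal E$ and $0\leq i\leq N$, define an embedding $s_{e,i}\colon I\to B$ by $s_{e,0}(u)=x_e(u)$, and $s_{e,i}(u)=z(u)$ if $i\geq1$. Lemma~\ref{res: exact} gives
\begin{equation}
\label{eqn: gluing}
\abs{s_{e,i}(u)}_\nu=\norm{s_{e,i}(u)}_\nu=\nu(u\epsilon_i).
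\end{equation}

Consider the graph of groups with one vertex group $B$, and one vertex group $D_e=I^N$ for each $e\in\mathcal E$. There are $N+1$ edges $t_{e,0},\dots,t_{e,N}$ from $B$ to $D_e$. The edge $t_{e,i}$ has group $I$, and identifies $s_{e,i}(u)$ with $u\epsilon_i$. Let $G$ be the fundamental group, based at the vertex of $B$. It is infinite and finitely generated, and it is finitely presented in the effective case.

We describe $G$ in shifted coordinates. Put $\delta_0=0$, $\delta_i=\epsilon_{i+1}$ for $1\leq i<N$, and $\delta_N=\epsilon_1$. For $d\in\delta_i-\delta_j+I^N$, define the \emph{symbol}
\[
[i,d,j]_e=t_{e,i}\,(d-\delta_i+\delta_j)\,t_{e,j}^{-1}\in G.
\]
Then $G$ is generated by $B$ and the symbols, with defining relations
\[
[i,d,j]_e\,[j,d',k]_e=[i,d+d',k]_e\qquad\text{and}\qquad[i,u\epsilon_i,i]_e=s_{e,i}(u)\quad(u\in I).
\]
The multiplication by $\lambda^{\pm1}$ preserves each coset of $I^N$. So we can extend $\phi|_B$ to an automorphism of $G$, still denoted by $\phi$, by sending $[i,d,j]_e$ to $[i,\lambda d,j]_e$.

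Call a symbol \emph{essential} if it is not of the form $[i,u\epsilon_i,i]_e$ with $u\in I$. The shifts were chosen so that
\begin{equation}
\label{eqn: essential}
d\notin R\epsilon_i+R\epsilon_j\quad\text{whenever $[i,d,j]_e$ is essential.}
\end{equation}
If $i=j$, this holds because $I^N\cap R\epsilon_i=I\epsilon_i$. If $i\neq j$, reduce modulo $I$ and use $N\geq3$. When $i,j\geq1$, the vector $\delta_i-\delta_j$ has a coordinate $\pm1$ in a position other than $i$ and $j$. When $j=0$, it has both a coordinate $1$ and a coordinate $0$ in positions other than $i$. The case $i=0$ is symmetric.

Now give cost $\abs b_\nu$ to each $b\in B$ and cost $\nu(d)$ to each symbol $[i,d,j]_e$. If $c$ is a conjugacy class of $G$, let $\cost(c)$ be the infimum of the total cost of a word in these letters representing an element of $c$.

\begin{prop}
\label{res: positive G}
Every non-trivial conjugacy class $c$ of $G$ satisfies $\cost(c)>0$.
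\end{prop}

\begin{proof}
We simplify a cyclic word using the following moves:
\begin{itemize}
\item multiply two consecutive letters from $B$;
\item replace $[i,u\epsilon_i,i]_e$ by $s_{e,i}(u)$;
\item replace $[i,d,j]_e\,s_{e,j}(u)$ by $[i,d+u\epsilon_j,j]_e$;
\item replace two consecutive symbols $[i,d,j]_e\,[j,d',k]_e$ by $[i,d+d',k]_e$.
\end{itemize}
These moves preserve the conjugacy class, and by \eqref{eqn: gluing} they do not increase the cost. Each one decreases the number of letters plus the number of symbols. It therefore suffices to consider words to which no move applies. Such a word is a single letter from $B$, a single symbol $[i,d,i]_e$, or a cyclically reduced loop of positive length in the graph of groups. The last case occurs exactly when $c$ is hyperbolic in the Bass--Serre tree.

Suppose that $c$ is hyperbolic. Two cyclically reduced loops representing $c$ both describe a period of the axis. Hence, after a cyclic permutation, they cross the same edges, and corresponding vertex elements differ by multiplication on each side by the adjacent edge groups. So there is an essential symbol $[i,d,j]_e$ such that each of our words contains a symbol $[i,d',j]_e$ with $d'\in d+I\epsilon_i+I\epsilon_j$. The submodule $R\epsilon_i+R\epsilon_j$ is spanned by part of a basis of $R^N$. By \eqref{eqn: essential}, some $R$-linear form $\xi\colon R^N\to R$ vanishes on it but not on $d$. As $\xi$ is Lipschitz for $\nu$, and $\nu(\xi(d'))=\nu(\xi(d))>0$, the cost $\nu(d')$ is bounded away from zero.

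Suppose that $c$ is elliptic, and let $g\in c$. Each vertex fixed by $g$ determines a non-trivial conjugacy class in $B$ or in some $D_e$. Attach to this vertex the value of $\norm{\,\cdot\,}_\nu$ or of $\nu$ on that class. This number is positive by Proposition~\ref{res: positive B} and Lemma~\ref{res: orbit}. By \eqref{eqn: gluing}, adjacent fixed vertices carry the same number. The fixed set of $g$ is connected, so all its vertices carry the same number $\tau>0$. A one-letter word representing $c$ corresponds to one of these vertices, and thus costs at least $\tau$.
\end{proof}

\begin{prop}
\label{res: growth}
For every $g\in G\setminus\{1\}$, we have $\norm{\phi^n(g)}\asymp\abs{\phi^n(g)}_G\asymp f(n)$.
\end{prop}

\begin{proof}
By Lemma~\ref{res: B}, $G$ has a finite symmetric generating set $S$ made of symbols, of elements $x_e(u)$ with $e\in\mathcal E$ and $u\in I$, and of elements $\rho(k)$ with $k\in\Lambda$. Given $k\in\Lambda$, lift to $\tilde Y$ an edge path from $o$ to $\bar ko$. This provides edges $e_1,\dots,e_r$, signs, and $a\in I$ such that
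\begin{equation}
\label{eqn: path}
o(u)\,(ko)(-u)=x_{e_1}(\pm u)\cdots x_{e_r}(\pm u)\,z(au)\qquad\text{for all }u\in R.
\end{equation}

We start with the upper bound. Using $\rho$, we see that $\abs{z(u)}_G\prec L(u)$ for $u\in I$. For $j\geq1$, the symbol $[i,u\epsilon_j,i]_e$ is conjugate to $[j,u\epsilon_j,j]_e=z(u)$ by an element independent of $u$. Hence $\abs{[i,d,i]_e}_G\prec L(d)$ for $d\in I^N$. In particular $\abs{x_e(u)}_G\prec L(u)$ for $e\in\mathcal E$ and $u\in I$. By \eqref{eqn: theta}, the same bound holds for $\theta(x_e(u))$, for any fixed edge $e$ of $Y$.

Recall that $u_n=\lambda^n-1$. Both $L(\lambda^n)$ and $L(u_n)$ are $\prec f(n)$. We have
\[
\phi^n(x_e(u))=x_e(\lambda^nu)\qquad\text{and}\qquad\phi^n([i,d,j]_e)=[i,u_nd,i]_e\,[i,d,j]_e,
\]
so these elements have length $\prec f(n)$. The same holds for $\phi^n(\rho(k))$, by the second expression in \eqref{eqn: phi rho} and by \eqref{eqn: path} with $u=u_n$. Consequently $\abs{\phi^n(g)}_G\prec f(n)$ for every $g\in G$.

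We turn to the lower bound. For each $s\in S$, the element $\phi^{-n}(s)$ is a single letter of cost $\prec w(-n)=1/f(n)$. For symbols and for the $x_e(u)$ this follows from Lemma~\ref{res: orbit}. For $\rho(k)$, use in addition the first expression in \eqref{eqn: phi rho} and \eqref{eqn: path} with $u=\lambda^{-n}$, and recall that $\bar k$ has cost $0$. Let $c$ be the class of $g\neq1$. Applying $\phi^{-n}$ to a shortest word over $S$ representing a conjugate of $\phi^n(g)$, we obtain
\[
\cost(c)\prec\frac{\norm{\phi^n(g)}}{f(n)}.
\]
By Proposition~\ref{res: positive G} the left-hand side is a positive constant. Hence $f(n)\prec\norm{\phi^n(g)}\leq\abs{\phi^n(g)}_G$.
\end{proof}

%
\section{Applications}
%
\label{sec: applications}

In all the statements of the introduction, $f$ may be replaced by an equivalent map. So we may assume that it has integer values and, if it is semi-computable, that its epigraph is recursively enumerable. If $f$ is submultiplicative, multiplying it by a large integer also ensures that $f(n+k)\leq f(n)f(k)$.

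\begin{proof}[Proof of Theorem~\ref{res: one class}]
Assume (1). The maps $\Phi^{\pm1}$ are Lipschitz for $\norm{\,\cdot\,}$. As $f$ is unbounded, the classes $\Phi^n(c)$ are pairwise distinct. The number of them with norm at most $r$ is thus bounded by the size of the ball of radius $r$. So $f$ is admissible. If $G$ is finitely presented, one can enumerate the pairs of words representing conjugate elements. Hence the epigraph of $n\mapsto\norm{\Phi^n(c)}$ is recursively enumerable.

Assume (2). Take $H$ and $\phi$ as in Proposition~\ref{res: H}, and let $g=z(\lambda-1)$. This element is central, so by Lemma~\ref{res: orbit},
\[
\norm{\phi^n(g)}=\abs{z(\lambda^n(\lambda-1))}_H\asymp L(\lambda^n(\lambda-1))\asymp f(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res: all classes}]
After the above normalization, Section~\ref{sec: all} applies, and the theorem is Proposition~\ref{res: growth}.
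\end{proof}

\begin{proof}[Proof of Corollary~\ref{res: length functions}]
The map $f_i=\exp L_i$ is admissible and submultiplicative. It is semi-computable when $L_i$ is computable. Let $(G_i,\phi_i)$ be given by Theorem~\ref{res: all classes}. Following \cite{Cou}, take $G=G_1\times\dots\times G_k$ with the union of the generating sets, and $\phi=\phi_1\times\dots\times\phi_k$. For $g=(g_1,\dots,g_k)$, put $J=\{i:g_i\neq1\}$. Then
\[
\norm{\phi^n(g)}=\sum_{i\in J}\norm{\phi_i^n(g_i)}\asymp\max_{i\in J}f_i(n),
\]
and we conclude by taking logarithms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{res: top}]
Any two automorphisms satisfy $\abs{\psi\psi'}\leq\abs\psi\abs{\psi'}$. The number of automorphisms with $\abs\psi\leq r$ is at most exponential in $r$. Hence $n\mapsto\abs{\Phi^n}$ and $n\mapsto\abs{\phi^n}$ are submultiplicative, and they are admissible as soon as they are unbounded. If $G$ is finitely presented, the equalities between words can be enumerated, so both epigraphs are recursively enumerable.

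Conversely, let $(G,\phi)$ be given by Theorem~\ref{res: all classes} and let $\Phi$ be the outer class of $\phi$. For any non-trivial generator $s$ we have $f(n)\prec\norm{\phi^n(s)}\leq\abs{\Phi^n}\leq\abs{\phi^n}\prec f(n)$.
\end{proof}

\end{document}
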